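\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\vol}{\operatorname{vol}}

\title[The growth rate of symplectic homology: a short proof]
{A short proof of McLean's bound on the growth rate of symplectic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of McLean's theorem that the growth rate of the
symplectic homology of a smooth affine variety is at most the depth of
an ample normal crossing divisor compactifying it. The proof includes
his extensions to fillings and to finite covers. One explicit equation
attaches to the variety a collar with commuting Hamiltonian circle
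actions, so the divisor never has to be deformed. A volume estimate then
counts the periodic orbits. We also show that ampleness cannot be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of McLean's theorem \cite{McLean} that the
symplectic homology of a smooth affine variety grows at most
polynomially. Throughout, $A$ is a smooth connected complex affine
variety of dimension $n\geq 1$.

A Liouville domain $M$ and a class $b\in H^2(M,\Z/2\Z)$ have a growth
rate $\Gamma(M,b)$, introduced by Seidel \cite[Section 4]{Seidel} and
recalled in Section \ref{section:growth}. An algebraic embedding of $A$
in affine space makes $A$ a symplectic manifold. As such it is the
completion of its intersection $\overline A$ with a large ball, and one
sets $\Gamma(A,b):=\Gamma(\overline A,b)$.

By an {\it ample compactification} of $A$ we mean a smooth projective
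variety $X\supset A$ such that $X\setminus A$ is a simple normal crossing
divisor $D_1\cup\dots\cup D_k$ and $\sum_i a_iD_i$ is ample for some
positive integers $a_i$. These exist by resolution of singularities. The
{\it depth} of $X$ is the largest number of the $D_i$ with a point in
common, and $m_A$ is the least depth of an ample compactification.
Ampleness is not mentioned where $m_A$ is defined in \cite{McLean}, but
the proof there uses it \cite[Lemma 5.19]{McLean}. It has to be assumed:
without it the following theorem is false, as we show in Appendix
\ref{appendix:ample}.

\begin{theorem}[McLean]\label{thm:main}
For every $b\in H^2(A,\Z/2\Z)$ we have $\Gamma(A,b)\leq m_A$.
\end{theorem}

We obtain this as a case of the next statement, which also contains
Theorems 1.2 and 1.5 of \cite{McLean}.

\begin{theorem}\label{thm:filling}
Let $M$ and $S$ be Liouville domains with contactomorphic boundaries.
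If $\widehat S$ is symplectomorphic to $A$, or to a finite cover of $A$,
then $\Gamma(M,b)\leq m_A$ for every $b\in H^2(M,\Z/2\Z)$.
\end{theorem}

The case $n=2$ goes back to Seidel \cite[Section 4]{Seidel}. McLean's
proof in all dimensions isotopes the $D_i$ until they are symplectically
orthogonal, and builds compatible tubular neighbourhoods by induction
over the strata. It then perturbs families of orbits that are manifolds
with corners, and compares the result with $\Gamma$ through an invariance
theorem for a large class of Hamiltonians. The neighbourhood theorem was
later put in a general form in \cite{TMZ}. It underlies the spectral
sequence of \cite{GP}, which gives much finer information than the growth
rate. We use none of these steps. Apart from textbook material we need
only the formal properties of Floer homology and the Eliashberg--Gromov
theorem on the symplectic form of a Stein manifold. Both are stated in
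Section \ref{section:definitions}.

Here is an outline of the argument. Let $s_i$ be the section of
$\mathcal O(D_i)$ defining $D_i$. Consider triples $(y,v,u)$, where
$y\in X$, each $v_i$ is a unit vector in $\mathcal O(D_i)_y$, and each
$u_i$ is a small real number. Impose the equations
\[
s_i(y)=\rho(u_i)\,v_i,\qquad
\rho(u)=\begin{cases} e^{1/u}& u<0,\\ 0& u\geq 0.\end{cases}
\]
The solutions form a symplectic manifold $V$, and the part where all
$u_i<0$ is $A$. Where $u_i\geq0$ the $i$th equation does not involve
$v_i$. So we may rotate $v_i$ there, and the Hamiltonian of this rotation
is $u_i$. At most $d$ of the rotations are available at any point, where
$d$ is the depth. Hence a step function of $u$ has a flow whose graph has
volume $O(t^d)$ at time $t$ (Section \ref{section:compactification}).
Any step function with this property bounds the growth rate by $d$
(Section \ref{section:geometry}). Such functions can be pushed towards
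infinity and lifted to finite covers, which gives Theorem
\ref{thm:filling} (Section \ref{section:affine}).

Several ideas are borrowed. The plan of finding a Hamiltonian that
rotates around the divisor, and of discarding unwanted orbits by their
action, is that of Seidel and McLean. The form on $V$ is the restriction
of Sternberg's coupling form \cite{Sternberg}, and on $A$ it is a K\"ahler
form of Carlson--Griffiths type \cite{CG}. The closest precedent for $V$
that we know is due to Fern\'andez de Bobadilla and Pe{\l}ka \cite{FP}.
In their study of monodromy they use logarithmic coordinates to extend a
fibrewise symplectic form to ``radius zero''. Lemma \ref{lemma:crofton} is
the Crofton inequality of \c{C}ineli, Ginzburg and G\"urel
\cite[Lemma 5.3]{CGG}, which was applied to Liouville domains in
\cite{FLS}. It is suggested in \cite[Remark 6.5]{CGGM2} that this
inequality should give polynomial bounds for integrable systems with
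toric singularities. Bounding volume growth by trapping a Hamiltonian
between two standard ones is a method of Macarini and Schlenk \cite{MS}.
What we add is the manifold $V$, which continues past radius zero and
carries exact circle actions there, and its combination with these tools.

\section{Definitions and standard results}\label{section:definitions}

\subsection{Liouville domains}

If $\omega=d\theta$ is symplectic, the Liouville field $Z$ and the
Hamiltonian field $X_H$ are given by $\iota_Z\omega=\theta$ and
$\iota_{X_H}\omega=-dH$. The flow of $X_H$ is written $\varphi_H^t$.
A {\it Liouville domain} is a compact $(M,\theta)$ such that $Z$ points
strictly outwards along $\partial M$. Its completion $\widehat M$ contains
$(0,\infty)\times\partial M$, where $\theta=r\,\theta|_{\partial M}$ and
$\partial M=\{r=1\}$. We put $r=0$ on the rest of $\widehat M$.

On a complex manifold let $d^cf=df\circ J$. If $f$ is strictly
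plurisubharmonic then $-dd^cf$ is a K\"ahler form, and the Liouville field
of $-d^cf$ is the gradient of $f$. The symplectic structure of $A$ does not
depend on the potential, in the following sense.

\begin{theorem}[Eliashberg--Gromov]\label{thm:EG}
Let $f:A\to\R$ be proper, bounded below and strictly plurisubharmonic, and
let $c$ exceed all its critical values. Then the completion of the
Liouville domain $(\{f\leq c\},-d^cf)$ is symplectomorphic to $A$.
\end{theorem}

This is \cite[Theorem 1.4.A]{EG}, applied after reparametrizing $f$ above
the level $c$ to make its gradient complete \cite[Lemma 3.1]{BC}; see also
\cite[Section 2a]{Seidel}.

\subsection{Symplectic homology}

Fix a field $\K$ and a class $b\in H^2(M,\Z/2\Z)$. The class only affects
signs in Floer theory, and we will not use gradings. Call $\lambda>0$ a
{\it slope} if it is not the period of a closed Reeb orbit of $\partial M$.
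Slopes are dense in $(0,\infty)$. A Hamiltonian
$H:S^1\times\widehat M\to\R$ {\it has slope $\lambda$} if $H-\lambda r$ is
constant outside a compact set. Its $1$-periodic orbits then lie in a
compact set, and they can be made non-degenerate by an arbitrarily
$C^\infty$ small compactly supported perturbation. The action of an orbit
$\gamma$ is
\[
\int\gamma^*\theta-\int_0^1H(t,\gamma(t))\,dt .
\]
For $H=h(r)$ this equals $rh'(r)-h(r)$, which is non-decreasing in $r$ when
$h$ is convex.

For non-degenerate Hamiltonians having a slope, the following facts are
standard \cite[Section 1]{Viterbo}, \cite[Section 3]{Seidel}.
\begin{enumerate}
\item The Floer complex has the $1$-periodic orbits as a basis, and its
differential does not increase action. We write $HF(H)$ for its homology,
and $HF^{>c}(H)$ for the homology of its quotient by the orbits of action
at most $c$.
\item If $H\leq H'$ there are continuation maps $HF(H)\to HF(H')$ and
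$HF^{>c}(H)\to HF^{>c}(H')$. They are compatible with composition and with
the quotient maps $HF\to HF^{>c}$.
\item Up to canonical isomorphism, $HF(H)$ depends only on the slope
$\lambda$, and we call it $SH^{<\lambda}(M)$. Under continuation these
groups form a directed system, with limit $SH(M)$.
\end{enumerate}

\subsection{Growth rates}\label{section:growth}

Let $\nu_M(\lambda)$ be the rank of the map $SH^{<\lambda}(M)\to SH(M)$.
The {\it growth rate} is
\[
\Gamma(M,b):=\limsup_{\lambda\to\infty}
\frac{\log\nu_M(\lambda)}{\log\lambda}.
\]
This is Seidel's definition. In \cite{McLean} the part of symplectic
homology of action at most $\lambda$ is used in place of
$SH^{<\lambda}(M)$. For every slope $\lambda$ these two groups are
isomorphic, compatibly with their maps to $SH(M)$
\cite[Section 1]{Viterbo}, \cite[Section 3]{CGGM}. So the definitions agree.

\section{Growth rate and volume}\label{section:geometry}

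Let $W$ be a Riemannian manifold, $C\subset W$ a compact set and
$\varphi:W\to W$ a smooth map. We write $\vol_C(\varphi)$ for the volume of
the graph $\{(y,\varphi(y)):y\in C\}\subset W\times W$.

\begin{defn}
Let $K$ be a compact subset of a symplectic manifold $W$. A smooth function
$g:W\to[0,1]$ is a {\it barrier of degree $d$ around $K$} if
\begin{enumerate}
\item $g=0$ on $K$, and $g=1$ outside some compact set;
\item $\vol_C(\varphi_g^t)=O(|t|^d)$ as $|t|\to\infty$, where $C$ is the
support of $dg$.
\end{enumerate}
\end{defn}

The flow preserves the compact support of $dg$ and is trivial elsewhere.
Hence (2) is independent of the metric, and it implies the same bound for
every compact $C$. This section proves:

\begin{theorem}\label{thm:barrier}
If $\widehat M$ has a barrier of degree $d$ around $M$, then
$\nu_M(\lambda)=O(\lambda^d)$. In particular $\Gamma(M,b)\leq d$.
\end{theorem}

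We first record the Crofton inequality, with its proof.

\begin{lemma}\label{lemma:crofton}
Let $C\subset W$ be compact and let $B\subset\R^l$ be a closed ball. Let
$\psi_s:W\to W$, $s\in\R^l$, be a smooth family of maps such that
$s\mapsto\psi_s(y)$ is a submersion along $B$ for each $y\in C$. Then there
is a constant $c$ with the following property. For every smooth
$\varphi:W\to W$ there is an $s\in B$ such that $\psi_s(y)=\varphi(y)$ has
at most $c\vol_C(\varphi)$ solutions $y\in C$, and
$D\psi_s(y)-D\varphi(y)$ is invertible at each of them.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:crofton}]
The map $\Psi(s,y)=(y,\psi_s(y))$ is a submersion on a neighbourhood of
$B\times C$. In this neighbourhood the preimage of the graph of $\varphi$
is an $l$-dimensional submanifold $\Sigma$. Put
$\Sigma_0=\Sigma\cap(B\times C)$.

Cover $B\times C$ by finitely many bi-Lipschitz charts, independent of
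$\varphi$, in which $\Psi$ is the projection from the product of an open
subset of $W\times W$ with a cube. In each chart $\Sigma_0$ lies in the
product of the cube with a piece of the graph of $\varphi|_C$. So
$\vol(\Sigma_0)\leq c'\vol_C(\varphi)$, with $c'$ independent of $\varphi$.

The projection $\Sigma\to\R^l$ does not increase lengths, so the area
formula gives
\[
\int_B\#\{y\in C:\psi_s(y)=\varphi(y)\}\,ds\leq\vol(\Sigma_0).
\]
The integrand is at most its average on a set of positive measure. By
Sard's theorem this set contains a regular value $s$ of the projection.
Regularity says exactly that $D\psi_s-D\varphi$ is invertible at the
solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:barrier}]
We will factor the map $SH^{<\lambda}(M)\to SH(M)$ through the homology of
a complex with $O(\lambda^d)$ generators.

{\it Step 1: choices independent of $\lambda$.}
Let $g$ be the barrier, and take $R>1$ with $g=1$ on $\{r\geq R\}$. Choose a
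smooth convex function $h$ with $h=0$ for $r\leq R+2$ and $h=r-R-3$ for
large $r$. Then $0\leq rh'-h\leq R+3$. Put
\[
G:=h(r)+(R+4)g,\qquad C:=\{r\leq R+1\}.
\]
Choose functions $K_1,\dots,K_l$ supported in $\{r<R+2\}$ whose
differentials span the cotangent space at every point of $C$. Write
$K_s=\sum_j s_jK_j$ and $\psi_s=\varphi^1_{K_s}$. Let $B$ be a ball about
$0\in\R^l$, so small that Lemma \ref{lemma:crofton} applies and that for all
$s\in B$:
\begin{enumerate}
\item[(a)] $|K_s|+|\theta(X_{K_s})|\leq1$;
\item[(b)] if $y\notin C$ and $0\leq t\leq1$, then $\varphi_{K_s}^t(y)$ lies
in $\{r>R\}$.
\end{enumerate}
Finally fix a smooth $\beta:[0,1]\to[0,1]$, equal to $0$ near $0$ and to $1$
near $1$, with $0\leq\beta'\leq2$.

{\it Step 2: a Hamiltonian with few orbits of action at least $-4$.}
Let $\lambda\geq5$ be a slope. For $s\in B$ define
\[
F_t:=\lambda G+\beta'(t)\,K_s\circ\varphi_G^{-\lambda t}.
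\]
This is $1$-periodic in $t$, has slope $\lambda$, and satisfies
$|F-\lambda G|\leq2$. Its flow is
$\varphi_G^{\lambda t}\circ\varphi_{K_s}^{\beta(t)}$.

The $1$-periodic orbits starting in $C$ correspond to the solutions
$y\in C$ of
\[
\psi_s(y)=\varphi_G^{-\lambda}(y)=\varphi_g^{-(R+4)\lambda}(y).
\]
By Lemma \ref{lemma:crofton} we can choose $s$ so that they are all
non-degenerate and number at most $c\lambda^d$, with $c$ independent of
$\lambda$.

Now take an orbit starting at $y\notin C$. If $r(y)\geq R+2$, it is an
orbit of $\lambda G$ and has action $\lambda(rh'-h-R-4)\leq-\lambda$.
Otherwise, by (b), it stays in $\{R<r<R+2\}$, where
$F_t=\lambda(R+4)+\beta'(t)K_s$. By (a) its action is then at most
$1-\lambda(R+4)\leq-\lambda$. So $F$ has at most $c\lambda^d$ orbits of
action at least $-4$, and they are non-degenerate.

{\it Step 3: factoring the continuation map.}
As $G$ vanishes on $M$, there is a smooth convex $h_+$, vanishing for
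$r\leq\frac12$, such that $h_+(r)\geq\lambda G$ and $h_+(r)$ has some slope
$\mu\geq\lambda$. Then
\[
\lambda h(r)-3\;<\;F\;<\;h_+(r)+3,
\]
with gaps of at least $1$. All orbits of the two outer Hamiltonians have
action at least $-3$.

Perturb the three Hamiltonians slightly, with compact support, to
non-degenerate ones $H_-\leq H\leq H_+$. By the Arzel\`a--Ascoli theorem
every new orbit is $C^1$ close to an old one, and near a non-degenerate old
orbit there is exactly one new orbit. Hence all orbits of $H_\pm$ have
action greater than $-4$, while $\dim HF^{>-4}(H)\leq c\lambda^d$. The
continuation map $SH^{<\lambda}(M)\to SH^{<\mu}(M)$ is the composition
\[
HF(H_-)=HF^{>-4}(H_-)\to HF^{>-4}(H)\to HF^{>-4}(H_+)=HF(H_+).
\]
The map $SH^{<\lambda}(M)\to SH(M)$ factors through it, so
$\nu_M(\lambda)\leq c\lambda^d$.
\end{proof}

\section{Compactifications and collars}\label{section:compactification}

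Fix an ample compactification $X$ of $A$, with $D_i$ and $a_i$ as in the
introduction, and let $d$ be its depth. Our goal here is:

\begin{theorem}\label{thm:affinebarrier}
There is a barrier of degree $d$ around every compact subset of $A$.
\end{theorem}

We prove it in Section \ref{section:proofofbarrier}, after two lemmas.

\subsection{Attaching a collar to the variety}

Let $L_i=\mathcal O(D_i)$, and let $s_i$ be its section defining $D_i$.
Given a Hermitian metric on $L_i$, put $x_i:=-\log\|s_i\|$. The form
$-dd^cx_i$ extends smoothly over $X$ as a curvature form $\Omega_i$ of
$L_i$. By ampleness we can choose the metrics so that $\sum_i a_i\Omega_i$
is K\"ahler. Fix $\delta>0$ such that
\begin{equation}\label{eq:kahler}
\sum_i(a_i+u_i)\Omega_i\ \text{ is K\"ahler for all }
u\in(-\delta,\delta)^k.
\end{equation}
Multiplying the metrics by constants does not change the $\Omega_i$, so we
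may also assume that $\|s_i\|<e^{-1/\delta}$ on $X$.

Let $P\to X$ be the fibre product of the unit circle bundles of the $L_i$.
It is a principal $T^k$-bundle. We write its points as $(y,v)$, with
$v_i\in(L_i)_y$, and we let $Y_i$ generate the clockwise rotation of $v_i$.
The Chern connections give $1$-forms $\alpha_i$ on $P$. Explicitly, if
$\sigma$ is a local holomorphic frame of $L_i$ and
$v_i=e^{\sqrt{-1}\vartheta}\sigma/\|\sigma\|$, then
$\alpha_i=-d\vartheta+d^c\log\|\sigma\|$. Thus $\alpha_i(Y_j)$ is $1$ for
$i=j$ and $0$ otherwise, $d\alpha_i=\Omega_i$, and $\alpha_i$ becomes
$-d^cx_i$ when we substitute $v_i=s_i/\|s_i\|$.

On $E:=P\times(-\delta,\delta)^k$ define
\[
\theta:=\sum_i(a_i+u_i)\alpha_i,\qquad
\omega:=d\theta=\sum_i du_i\wedge\alpha_i+\sum_i(a_i+u_i)\Omega_i .
\]
Let $\rho$ be the smooth function with $\rho(u)=e^{1/u}$ for $u<0$ and
$\rho(u)=0$ for $u\geq0$. Set
\[
V:=\{(y,v,u)\in E:\ s_i(y)=\rho(u_i)v_i\ \text{ for all } i\}.
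\]
At a point of $V$ we have $u_i\geq0$ if and only if $y\in D_i$. Where
$y\notin D_i$, the $i$th equation is equivalent to
\begin{equation}\label{eq:solve}
v_i=s_i(y)/\|s_i(y)\|,\qquad u_i=-1/x_i(y).
\end{equation}
In particular $u_i\geq-1/\min x_i>-\delta$ on $V$. So the set
\[
V_\epsilon:=V\cap\{u_i\leq\epsilon\text{ for all }i\}
\]
is compact for $0\leq\epsilon<\delta$. We use \eqref{eq:solve} to identify
$A$ with the open subset of $V$ on which all $u_i<0$.

\begin{lemma}\label{lemma:collar}
The set $V$ is a $2n$-dimensional submanifold of $E$, and $\omega$ is
symplectic on it. Moreover:
\begin{enumerate}
\item At points of $V$ with $u_i\geq0$ we have $X_{u_i}=Y_i$, and the
Liouville field of $V$ satisfies $du_i(Z)=a_i+u_i$.
\item On $A$ we have $\theta=-d^cf$, where $f:=\sum_i(a_ix_i-\log x_i)$ is
proper, bounded below and strictly plurisubharmonic.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:collar}]
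Take $q=(y,v,u)\in V$. Let $I=\{i:u_i\geq0\}$ and
$D_I=\bigcap_{i\in I}D_i$, with $D_\emptyset=X$. Near $q$, use
\eqref{eq:solve} to eliminate $v_i$ and $u_i$ for $i\notin I$. For $i\in I$
we have $\rho(u_i)=\rho'(u_i)=0$, so the linearization of the $i$th equation
at $q$ is $ds_i(\dot y)=0$. These linear equations are independent because
the $D_i$ meet transversally. Hence $V$ is smooth at $q$, and the projection
to $X$ together with the forms $du_i,\alpha_i$ for $i\in I$ gives an
isomorphism
\[
T_qV\cong T_yD_I\oplus\bigoplus_{i\in I}\R^2 .
\]
In these terms
\begin{equation}\label{eq:omega}
\omega|_{T_qV}=\sum_{i\in I}du_i\wedge\alpha_i+
\Big[\sum_i(a_i+u_i)\Omega_i+
\sum_{i\notin I}x_i^{-2}\,dx_i\wedge(-d^cx_i)\Big].
\end{equation}
The form $dx_i\wedge(-d^cx_i)$ has type $(1,1)$, and its value on
$(\xi,J\xi)$ is $dx_i(\xi)^2+dx_i(J\xi)^2\geq0$. By \eqref{eq:kahler} the
bracket is therefore a positive $(1,1)$-form on $T_yX$. It is
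non-degenerate on the complex subspace $T_yD_I$, and so $\omega$ is
non-degenerate on $T_qV$.

For $i\in I$, the description of $T_qV$ shows that it contains $Y_i$. Since
$\iota_{Y_i}\omega=-du_i$ on $E$, we get $X_{u_i}=Y_i$ at $q$. Then
$du_i(Z)=\omega(Z,Y_i)=\theta(Y_i)=a_i+u_i$, which proves (1).

On $A$, \eqref{eq:solve} gives $\theta=\sum_i(a_i-1/x_i)(-d^cx_i)=-d^cf$.
The case $I=\emptyset$ of \eqref{eq:omega} says that $f$ is strictly
plurisubharmonic. Each summand of $f$ is bounded below, and the $i$th tends
to $+\infty$ at $D_i$. This proves (2).
\end{proof}

\subsection{Constructing the barrier}\label{section:proofofbarrier}

By Lemma \ref{lemma:collar}(1), $Z$ has no zeros on $V\setminus A$. Its zero
set is closed in the compact set $V_0$, so it is a compact subset of $A$. On
$A$ the field $Z$ is the gradient of $f$. We can therefore choose $c$ above
all critical values of $f$. Then $N:=\{f\leq c\}\subset A$ is a Liouville
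domain, and $\widehat N$ is symplectomorphic to $A$ by Theorem \ref{thm:EG}.

\begin{lemma}\label{lemma:embedding}
The inclusion $N\subset\widehat N$ extends to an open symplectic embedding
$V\hookrightarrow\widehat N$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:embedding}]
Follow a trajectory of $Z$ backwards. By Lemma \ref{lemma:collar}(1), each
$u_i$ decreases at a rate of at least $a_i$ for as long as $u_i\geq0$. So the
trajectory stays in a compact set $V_\epsilon$, and after a finite time it
lies in $A$. From then on it is a downward gradient line of $f$. As $f$ is
proper and has no critical values in $[c,\infty)$, the trajectory enters $N$.

A trajectory crosses $\partial N$ at most once, because $Z$ points outwards
there. Hence the map sending $(r,z)$ to the time $\log r$ flow of
$z\in\partial N$ is a diffeomorphism from an open subset of
$[1,\infty)\times\partial N$ onto $V\setminus\operatorname{int}N$. It pulls
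$\theta$ back to $r\,\theta|_{\partial N}$, so its inverse gives the
extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affinebarrier}]
Choose a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,\delta/3]$ and
to $0$ on $[2\delta/3,\infty)$. Define
\[
g:=1-\prod_i\chi(u_i),\qquad g_i:=\partial g/\partial u_i .
\]
On $V$ the function $g$ vanishes on $N$ and equals $1$ outside the compact
set $V_{2\delta/3}$. By Lemma \ref{lemma:embedding} it extends by $1$ to
$\widehat N$. We claim that it is a barrier of degree $d$ around $N$.

The function $g_i$ is supported in $\{u_i\geq\delta/3\}$. So
$X_g=\sum_ig_i(u)Y_i$ on $V$, by Lemma \ref{lemma:collar}(1). This field
preserves $u$. Thus $\varphi^t_g$ moves a point $q=(y,v,u)$ by the torus
element $\tau$ that rotates each $v_i$ clockwise through the angle $tg_i(u)$.
Regarded as a map from $T_qV$ to $TE$, the derivative is
\[
D\varphi_g^t(\xi)=D\tau(\xi)+t\sum_i dg_i(\xi)\,Y_i .
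\]
Give $E$ a torus invariant metric and $V$ the induced metric, so that $D\tau$
preserves lengths. If $dg_i\neq0$ at $q$, then $u_i>0$ and hence $y\in D_i$.
This happens for at most $d$ indices. We can therefore choose an orthonormal
basis of $T_qV$ in which all but $d$ vectors are killed by every $dg_i$.

The derivative of $q\mapsto(q,\varphi_g^t(q))$ sends those vectors to vectors
of length $\sqrt2$. It sends the other $d$ to vectors of length $O(|t|)$,
uniformly for $q\in V_{2\delta/3}$. Its Jacobian is thus $O(|t|^d)$, and
integrating over $V_{2\delta/3}$ proves the claim.

Now let $\Phi$ be the time $T$ Liouville flow of $\widehat N$. Since
$\Phi^*\omega=e^T\omega$, the time $t$ flow of $g\circ\Phi^{-1}$ is
$\Phi\circ\varphi_g^{e^{-T}t}\circ\Phi^{-1}$. So $g\circ\Phi^{-1}$ is a
barrier of degree $d$ around $\Phi(N)$. Any compact subset of $\widehat N$
lies in $\Phi(N)$ for large $T$, and $\widehat N$ is symplectomorphic to $A$.
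\end{proof}

\section{Affine varieties, their covers and their fillings}
\label{section:affine}

\begin{proof}[Proof of Theorem \ref{thm:filling}]
Apply Theorem \ref{thm:affinebarrier} to a compactification of depth $m_A$.
Let $p:\widetilde A\to A$ be a finite cover and $K\subset\widetilde A$ a
compact set. A barrier around $p(K)$ pulls back to a barrier of the same
degree around $K$. Indeed $p$ is proper, the flow lifts, and the volume of its
graph is multiplied by the degree of $p$. Hence every compact subset of
$\widehat S$ has a barrier of degree $m_A$ around it.

Let $\kappa:\partial M\to\partial S$ be a contactomorphism, so that
$\kappa^*(\theta_S|_{\partial S})=w\,\theta_M|_{\partial M}$ for a positive
function $w$. For large $R>1$, the map
\[
(r,z)\mapsto\big(r/w(z),\kappa(z)\big)
\]
is a symplectomorphism from $\{r\geq R\}\subset\widehat M$ onto the complement
of a relatively compact open set $U\subset\widehat S$. (If $\kappa$ reverses
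coorientations, use $|w|$. The map is then antisymplectic, which only reverses
the time of Hamiltonian flows.)

Take a barrier of degree $m_A$ around a compact neighbourhood of
$\overline U$, pull it back by this map, and extend it by $0$. The result is a
barrier of degree $m_A$ around $M$ in $\widehat M$. Theorem \ref{thm:barrier}
now gives $\nu_M(\lambda)=O(\lambda^{m_A})$, and so $\Gamma(M,b)\leq m_A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $M=S=\overline A$ in Theorem \ref{thm:filling}.
\end{proof}

\appendix
\section{The ampleness hypothesis}\label{appendix:ample}

We show that Theorem \ref{thm:main} fails if $m_A$ is replaced by the least
depth of an arbitrary smooth projective normal crossing compactification.
Nothing above depends on this appendix.

Let $Q=\{z_1^2+z_2^2+z_3^2=1\}\subset\C^3$ and $A=Q\times Q$. The quadric $Q$
is the complement of the diagonal in $\P^1\times\P^1$, so it is a bundle of
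affine lines over $\P^1$. Hence $A$ is a bundle of affine planes over
$\P^1\times\P^1$. Adding a line at infinity to each fibre gives a smooth
projective compactification whose boundary is a single smooth hypersurface.
Its depth is $1$.

On the other hand $Q$ is symplectomorphic to $T^*S^2$. So $A$ is
symplectomorphic to $T^*B$ for the spin manifold $B=S^2\times S^2$. Let
$\mathcal LB$ be the free loop space of $B$, and $\mathcal L^{\leq\lambda}B$
the subspace of loops of length at most $\lambda$. By \cite{SW} and
\cite[Theorem 2.4 and Section 4.2]{McLean}, $\Gamma(A,0)$ is the growth
exponent of the rank of
\[
H_*(\mathcal L^{\leq\lambda}B,\K)\to H_*(\mathcal LB,\K).
\]
Since $B$ is simply connected, this map is onto in all degrees up to a fixed
positive multiple of $\lambda$ \cite{Gromov}. The space $\mathcal LS^2$ has
non-zero homology in every degree, so $\dim H_j(\mathcal LB,\K)\geq j+1$ by
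the K\"unneth formula. Therefore $\Gamma(A,0)\geq2$, which exceeds the depth
of the compactification above.

The compactification $(\P^1)^4$ of $A$ is ample and has depth $2$. So in this
example $\Gamma(A,0)=m_A=2$.

\begin{thebibliography}{CGGM26}

\bibitem[BC01]{BC}
P.~Biran and K.~Cieliebak.
Symplectic topology on subcritical manifolds.
{\em Comment. Math. Helv.}, 76:712--753, 2001.

\bibitem[CG72]{CG}
J.~Carlson and P.~Griffiths.
A defect relation for equidimensional holomorphic mappings between algebraic
varieties. {\em Ann. of Math. (2)}, 95:557--584, 1972.

\bibitem[CGG21]{CGG}
E.~\c{C}ineli, V.~L. Ginzburg and B.~Z. G\"urel.
Topological entropy of Hamiltonian diffeomorphisms: a persistence homology and
Floer theory perspective. arXiv:2111.03983.

\bibitem[CGGM23]{CGGM}
E.~\c{C}ineli, V.~L. Ginzburg, B.~Z. G\"urel and M.~Mazzucchelli.
Invariant sets and hyperbolic closed Reeb orbits. arXiv:2309.04576.

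\bibitem[CGGM26]{CGGM2}
E.~\c{C}ineli, V.~L. Ginzburg, B.~Z. G\"urel and M.~Mazzucchelli.
Topics in symplectic dynamics: barcode entropy. arXiv:2605.25965.

\bibitem[EG91]{EG}
Y.~Eliashberg and M.~Gromov.
Convex symplectic manifolds. In {\em Several complex variables and complex
geometry, Part 2}, Proc. Sympos. Pure Math. 52, pages 135--162.
Amer. Math. Soc., 1991.

\bibitem[FLS23]{FLS}
E.~Fender, S.~Lee and B.~Sohn.
Barcode entropy for Reeb flows on contact manifolds with Liouville fillings.
arXiv:2305.04770.

\bibitem[FP24]{FP}
J.~Fern\'andez de Bobadilla and T.~Pe{\l}ka.
Symplectic monodromy at radius zero and equimultiplicity of $\mu$-constant
families. {\em Ann. of Math. (2)}, 200:153--299, 2024.

\bibitem[GP20]{GP}
S.~Ganatra and D.~Pomerleano.
Symplectic cohomology rings of affine varieties in the topological limit.
{\em Geom. Funct. Anal.}, 30:334--456, 2020.

\bibitem[Gro78]{Gromov}
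M.~Gromov.
Homotopical effects of dilatation.
{\em J. Differential Geom.}, 13:303--310, 1978.

\bibitem[McL12]{McLean}
M.~McLean.
The growth rate of symplectic homology and affine varieties.
{\em Geom. Funct. Anal.}, 22:369--442, 2012.
Numbering as in arXiv:1011.2542.

\bibitem[MS11]{MS}
L.~Macarini and F.~Schlenk.
Positive topological entropy of Reeb flows on spherizations.
{\em Math. Proc. Cambridge Philos. Soc.}, 151:103--128, 2011.

\bibitem[Sei08]{Seidel}
P.~Seidel.
A biased view of symplectic cohomology.
{\em Current Developments in Mathematics}, 2006:211--253, 2008.

\bibitem[Ste77]{Sternberg}
S.~Sternberg.
Minimal coupling and the symplectic mechanics of a classical particle in the
presence of a Yang--Mills field.
{\em Proc. Nat. Acad. Sci. U.S.A.}, 74:5253--5254, 1977.

\bibitem[SW06]{SW}
D.~A. Salamon and J.~Weber.
Floer homology and the heat flow.
{\em Geom. Funct. Anal.}, 16:1050--1138, 2006.

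\bibitem[TMZ18]{TMZ}
M.~Farajzadeh Tehrani, M.~McLean and A.~Zinger.
Normal crossings singularities for symplectic topology.
{\em Adv. Math.}, 339:672--748, 2018.

\bibitem[Vit99]{Viterbo}
C.~Viterbo.
Functors and computations in Floer homology with applications, I.
{\em Geom. Funct. Anal.}, 9:985--1033, 1999.

\end{thebibliography}

\end{document}
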